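# Sharp operator convergence and a complete $1/N^2$ expansion for the circular Jacobi β-ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Valkó proved, without a rate, that the circular Jacobi Dirac operators converge to the Hua–Pickrell operator. We show that for all parameters the best almost sure Hilbert–Schmidt rate over all couplings is exactly $n^{-1/2}$. The law of the spectrum converges much faster. With $N=n+2\Re\delta/\beta$, it has a complete expansion in powers of $N^{-2}$, in total variation on bounded windows. We compute the first correction. For $\delta=0$ this proves, for every $\beta>0$, a differential identity proposed by Forrester and Shen.

## 1. Results

Fix $\beta>0$ and $\delta=a+ib$ with $a>-1/2$. The circular Jacobi ensemble has density on $(-\pi,\pi]^n$ proportional to
$$\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^\beta\prod_j|\sin(\theta_j/2)|^{2a}e^{b(\theta_j-\pi\operatorname{sgn}\theta_j)}.\tag{1}$$
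Let $\mathtt{CJ}_n$ be its Dirac operator and $\mathtt{HP}$ the Hua–Pickrell operator. Write $\mathtt r$ for the resolvent and $\mathfrak t$ for the integral trace; these are recalled in Section 2.

### Previous results

Li and Valkó [LV] constructed a coupling in which $\|\mathtt r\,\mathtt{CJ}_n-\mathtt r\,\mathtt{HP}\|_{HS}\to0$ and $\mathfrak t_{\mathtt{CJ}_n}\to\mathfrak t_{\mathtt{HP}}$ almost surely. They deduced that $\{n\theta_j\}$ converges in law to the spectrum $\Xi$ of $\mathtt{HP}$, and that the normalized characteristic polynomials converge to its secular function $\zeta^{\mathtt{HP}}$. The best quantitative results I know are the following.

* For $\delta=0$, Valkó and Virág [VV] obtained the Hilbert–Schmidt rate $n^{-1/2}\log^3n$. Kwak [K] constructed a coupling in which $n$ times the squared error has a positive finite limit. He notes that he proves no lower bound over all couplings.
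* Forrester, Li and Trinh [FLT] showed that scaling by $n+2a/\beta$ gives an error $O(n^{-2})$. They treat the correlation kernels for $\beta=1,2,4$ and the one-point density for even $\beta$.
* For $\delta=0$, Forrester and Shen [FS] obtained expansions in $n^{-2}$ for $\beta=1,2,4$, and for the two-point function when $\beta$ is even. They proved identity (4) below for $\beta=1,2,4$ and gave evidence that it holds for all $\beta$.

### New results

**Theorem 1.** There is a coupling and an almost surely finite $C$ such that for all $n$
$$\|\mathtt r\,\mathtt{CJ}_n-\mathtt r\,\mathtt{HP}\|_{HS}+|\mathfrak t_{\mathtt{CJ}_n}-\mathfrak t_{\mathtt{HP}}|\le Cn^{-1/2}.$$
In every coupling, $\liminf_n n^{1/2}\|\mathtt r\,\mathtt{CJ}_n-\mathtt r\,\mathtt{HP}\|_{HS}>0$ almost surely.

The new parts are the upper bound for $\delta\ne0$ and the lower bound over all couplings. For the main result, put
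$$N=n+\frac{2a}\beta,\qquad c=\frac{4a(a+1)}\beta-2a,\qquad \Xi_n=\{N\theta_j\},\qquad \zeta_n(\theta)=e^{b\theta/\beta}\prod_j\frac{\sin((\theta_j-\theta)/2)}{\sin(\theta_j/2)}.$$
Call $f$ *local* if it is a measurable function of the configuration in some window $[-r,r]$, and $\|f\|_{r,p}=\sup|f|/(1+\#[-r,r])^p$ is finite for some $p$. Here $\#$ counts points.

**Theorem 2.**

(i) There are linear functionals $\nu_l$, with $\nu_0(f)=Ef(\Xi)$, such that for all $r,p,\ell$ and $n\ge n_0(r,p,\ell)$,
$$\Big|Ef(\Xi_n)-\sum_{l<\ell}N^{-2l}\nu_l(f)\Big|\le C_{r,p,\ell}\,N^{-2\ell}\|f\|_{r,p}.\tag{2}$$
Let $\phi_s$ be a smooth finite-dimensional family of diffeomorphisms of $\mathbb R$ that fix $0$ and equal the identity outside a fixed compact set. Then $\nu_l(f\circ\phi_s)$ is smooth in $s$, and the expansion of $Ef(\phi_s\Xi_n)$ may be differentiated any number of times, locally uniformly in $s$.

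(ii) The first correction is
$$\nu_1(f)=-\frac1{6\beta}\big(\partial_s^2+c\,\partial_s-b\,\partial_t\big)\,Ef\Big(\Big\{\frac{\lambda}{s+t\lambda}:\lambda\in\Xi\Big\}\Big)\Big|_{s=1,\,t=0}.\tag{3}$$

(iii) The quantity $N^2d_{TV}(\Xi_n\cap[-r,r],\,\Xi\cap[-r,r])$ has a finite limit, which is positive for large $r$.

(iv) For nonreal $z_1,\dots,z_k$ and $\psi\in C_c^\infty(\mathbb C^k)$, the expectation $E\psi(\zeta_n(z_1/N),\dots,\zeta_n(z_k/N))$ has a complete expansion in powers of $N^{-2}$. Its leading term is $E\psi(\zeta^{\mathtt{HP}}(z_1),\dots,\zeta^{\mathtt{HP}}(z_k))$, and the next coefficient is (15) below.

**Corollary 3.**

(a) For bounded $h$, the function $s\mapsto Eh(\#(\Xi_n\cap(0,s]))$ has an expansion $\sum N^{-2l}E_l(s)$ in $C^\infty(0,\infty)$, and
$$E_1=-\frac1{6\beta}\big(s^2E_0''+(cs-bs^2)E_0'\big).$$
In particular, for $\delta=0$ and every $\beta>0$, the spacing generating function $\mathcal P(s;\xi)$ of [FS], with $0<\xi\le1$, has an expansion $\sum n^{-2l}\mathcal P_l$, and
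$$\mathcal P_1=-\frac1{6\beta}\frac{d^2}{ds^2}\big(s^2\mathcal P_0\big).\tag{4}$$

(b) Every correlation function of $\Xi_n$ has a complete expansion in $N^{-2}$, in $C^\infty$ on the set of distinct nonzero arguments.

(c) There is a coupling in which, almost surely, for every $r$ the sets $\Xi_n\cap[-r,r]$ and $\Xi\cap[-r,r]$ are equal for all large $n$.

The coupling in (c) is not claimed to be that of Theorem 1.

**Methods and credit.** Sampling the limiting diffusion at random times is an idea of [VV]; here the times are independent of the diffusion. For $\delta=0$, Lemma 4 is a form of Berezin's product formula [B]. The key to Theorem 2 is an exact integration by parts identity, Proposition 8. Its form was suggested by the trigonometric Knizhnik–Zamolodchikov equations and their compatible difference equations [TV]. Lemma 7 uses loop equations in the manner of [BMP], and Section 7 uses the Gibbs property, as in [DHLM].

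## 2. The steps of the random walk

Write $g=g(x,y)=\begin{pmatrix}1&x\\0&y\end{pmatrix}$ with $y>0$, and $D=(1+y)^2+x^2$. For $A>a$ consider the probability density
$$p_A(x,y)=\frac{4^A|\Gamma(A+1+ib)|^2}{\pi\Gamma(A-a)\Gamma(A+a+1)}\,\frac{y^{A-a-1}}{D^{A+1}}\,e^{-2b\arctan\frac x{1+y}}.$$
Let $A_l=\beta l/2+a$. Let $x_0,g_1,g_2,\dots$ be independent, where $g_l$ has density $p_{A_l}$ and $x_0$ has density proportional to $(1+x^2)^{-a-1}e^{-2b\arctan x}$. We use the following known facts, rewritten in these coordinates.

**(F1)** [BNR, Theorems 3.2 and 3.3]. Let $(d_j)$ be Dirichlet$(\beta/2,\dots,\beta/2)$ and independent of $(\theta_j)$. Let $\alpha_k$ be the Verblunsky coefficients of $\sum d_j\delta_{e^{i\theta_j}}$. The modified coefficients $\gamma_k=\bar\alpha_k\prod_{j<k}\frac{1-\bar\gamma_j}{1-\gamma_j}$ are independent. In the coordinates $\frac{2\gamma}{1-\gamma}=y-1+ix$, the coefficient $\gamma_{n-1-l}$ has the law of $g_l$ for $l\ge1$, and $\gamma_{n-1}$ has the law of $(x_0,0)$.

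**(F2)** [LV, Sections 2 and 3.1]. A Dirac operator is built from a path $\mathsf x(t)+i\mathsf y(t)$, $0\le t<1$, and a boundary point $q$. Set
$$\omega=\frac{q-\mathsf x}{\mathsf y},\qquad \Phi(s,t)=\sqrt{\mathsf y(t)/\mathsf y(s)}\;(\omega(t),1).$$
The resolvent is the symmetric integral operator on $L^2([0,1),\mathbb R^2)$ whose kernel for $s<t$ has rows $-\Phi(s,t)/2$ and $0$. The integral trace is $-\frac12\int\omega$. For $\mathtt{CJ}_n$,
$$g(-\mathsf x(t),\mathsf y(t))=g_kg_{k+1}\cdots g_{n-1},\quad k=\lceil n(1-t)\rceil,\qquad q=\mathsf x(1-)-x_0\mathsf y(1-).$$

**(F3)** [LV, Section 3.2]. Let $w=\mathsf x+i\mathsf y$ solve $d\mathsf x=\mathsf y(dB_2+b\,du)$ and $d\mathsf y=\mathsf y(dB_1-a\,du)$, with $w_0=i$. The operator $\mathtt{HP}$ has path $w_{\upsilon(t)}$, where $\upsilon(t)=-\frac4\beta\log(1-t)$, and boundary point $q=\mathsf x_\infty\overset d=-x_0$. Put $\gamma=\frac4\beta(a+\frac12)$. For each $\eta>0$ there is a random finite $C$ with
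$$C^{-1}(1-t)^{\gamma+\eta}\le\mathsf y_{\upsilon(t)}\le C(1-t)^{\gamma-\eta},\qquad|q-\mathsf x_{\upsilon(t)}|\le C(1-t)^{\gamma-\eta}.$$

Define
$$L=X^2+Y^2-2bX-(2a+1)Y.\tag{5}$$
Let $L^{\rm left}$ be (5) with $(X,Y)=(y\partial_x,y\partial_y)$, the generators of left multiplication. Let $L^{\rm right}$ be (5) with $(X,Y)=(\partial_x,x\partial_x+y\partial_y)$, the generators of right multiplication. Put $c_A=(A-a)(A+a+1)$.

**Lemma 4.** For both operators, $L^*p_A=c_A(p_A-p_{A+1})$, where the adjoint is taken with respect to $dx\,dy$.

*Proof.* Let $B=A+1$, $u=1+y-ix$ and $G=u^{-B-ib}\bar u^{-B+ib}$, so that $p_A\propto y^{A-a-1}G$. We have
$$\Delta G=4(B^2+b^2)G/D,\qquad BG_y+bG_x=-2(B^2+b^2)(1+y)G/D.$$
Hence
$$(L^{\rm left})^*p_A=\Delta(y^2p_A)+2a\partial_y(yp_A)+2by\partial_xp_A=\big(c_A-4(B^2+b^2)y/D\big)p_A,$$
which is the claim. Inversion $g\mapsto g^{-1}$ turns $L^{\rm right}$ and $p_A\,dx\,dy$ into $L^{\rm left}$ and $p_A\,dx\,dy$ with $(a,b)$ replaced by $(-a-1,-b)$. This replacement does not change $c_A$, so the second case follows. ∎

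The process $G_u=g(-\mathsf x_u,\mathsf y_u)$ has generator $\frac12L^{\rm left}$. Its increments $G_{u+s}G_u^{-1}$ are stationary and independent.

**Lemma 5.** Let $\tau=\sum_{i\ge0}2\mathsf e_i/c_{A+i}$, where the $\mathsf e_i$ are independent standard exponentials, independent of $w$. Then $G_\tau$ has density $p_A$.

*Proof.* For $\psi\in C_c^\infty$ put $f_A(g')=\int\psi(gg')p_A(g)$. The action of $L^{\rm left}$ in $g'$ is that of $L^{\rm right}$ in $g$. So Lemma 4 gives $(1-L^{\rm left}/c_A)f_A=f_{A+1}$. Both functions are bounded, and Itô's formula gives $f_A(g')=Ef_{A+1}(G_{2\mathsf e_0/c_A}\,g')$. Iterate, and use that $p_{A+i}$ concentrates at the identity as $i\to\infty$. ∎

## 3. Proof of Theorem 1

**The coupling.** Let $\eta=\min(\gamma,\frac12)/12$ and write $\bar t=1-t$. For each $n$, take independent times $\tau_1,\dots,\tau_{n-1}$ as in Lemma 5, with $A=A_1,\dots,A_{n-1}$. Put $\sigma_{n,k}=\tau_k+\dots+\tau_{n-1}$. By Lemma 5, (F2), (F3) and the Markov property, the path $w(\sigma_{n,\lceil n\bar t\rceil})$ and the point $q=\mathsf x_\infty$ define a copy of $\mathtt{CJ}_n$.

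We have $E\tau_l=\frac4{\beta l}+O(l^{-2})$ and $\operatorname{Var}\tau_l=O(l^{-3})$. For $e_{n,k}=\sigma_{n,k}-\frac4\beta\log\frac nk$, Doob's inequality gives $E\max_{k\ge j}e_{n,k}^2\le C/j^2$. Summing over dyadic blocks shows that
$$Z_n=\max_k\big(1+k(k/n)^\eta\big)|e_{n,k}|$$
is bounded in $L^2$. Realize all $Z_n$ as quantile functions of one uniform variable. Then sample the $n$th family of times conditionally on $Z_n$, all independently of $w$. By tightness, $\sup_nZ_n<\infty$ almost surely.

In the pathwise bounds below, constants may be random but do not depend on $n$. We now have
$$|e_{n,k}|\le C,\qquad|\sigma_{n,\lceil n\bar t\rceil}-\upsilon(t)|\le C\bar t^{-1-\eta}/n\quad\text{for }\bar t\ge1/n.\tag{6}$$

**Upper bound.** By (F3),
$$|\omega(t)|\le C\bar t^{-2\eta},\qquad|\Phi(s,t)|^2\le C\bar t^{\,6\eta}\bar s^{-12\eta}\quad(s<t).$$
By (6), the functions $\omega_n,\Phi_n$ of $\mathtt{CJ}_n$ obey the same bounds with $\bar s,\bar t$ rounded up to multiples of $1/n$. So the region $\bar t<1/n$ contributes $O(n^{-1-6\eta})$ to the squared Hilbert–Schmidt error and $O(n^{-1+2\eta})$ to the trace error.

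Let $d_n(t)$ be the hyperbolic distance between the two paths at time $t$, truncated at $1$. Then
$$|\Phi_n-\Phi|\le C(|\Phi_n|+|\Phi|)(d_n(s)+d_n(t)),\qquad|\omega_n-\omega|\le C(1+|\omega_n|+|\omega|)\,d_n.$$
Integrate these, using Cauchy–Schwarz for the trace. Both remaining squared errors are at most $CJ_n$, where
$$J_n=\int_0^{1-1/n}\bar t^{\,6\eta}d_n(t)^2\,dt.$$

Let $o(u,h)$ be the supremum of the truncated distance from $w_u$ to $w_{u'}$ over $|u'-u|\le h$. Put
$$V_j=\sup_{h>0}\,h^{-1}\int_j^{j+1}o(u,h)^2\,du.$$
Up to a constant it suffices to consider $h=2^{-l}$ with $l\ge0$. The expression is then at most a constant times the sum of the squared truncated diameters of $w$ on the dyadic intervals of length $h$ in $[j-1,j+2]\cap[0,\infty)$. These diameters are i.i.d. By the Burkholder–Davis–Gundy inequality, their second and fourth moments are $O(h)$ and $O(h^2)$. The sum therefore has mean $O(1)$ and variance $O(2^{-l})$. Summing the standard deviations over $l$ gives $\sup_jEV_j<\infty$.

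Substituting $u=\upsilon(t)$ and using (6),
$$J_n\le\frac Cn\sum_{j\ge0}e^{-5\beta\eta j/4}V_j.$$
The series converges almost surely, which proves the upper bound.

**Lower bound.** In any coupling, $\Phi_n(s,\cdot)$ is constant on each cell $I=[l/n,(l+1)/n)$. Keep only the second entry of $\Phi$, the values $s\le1/4$, and the cells in $[1/2,3/4]$. Use the identity $\min_v\int_I(\varphi-v)^2=\frac n2\iint_{I^2}(\varphi(t)-\varphi(t'))^2$. Since $\mathsf y_{\upsilon(t)}$ is bounded above and below on $[0,3/4]$, we get
$$\|\mathtt r\,\mathtt{CJ}_n-\mathtt r\,\mathtt{HP}\|_{HS}^2\ge\frac1{Cn^2}\sum_IS_I,\qquad S_I=n^3\iint_{I^2}\big(\log\mathsf y_{\upsilon(t)}-\log\mathsf y_{\upsilon(t')}\big)^2.$$
The process $\log\mathsf y$ is a Brownian motion with drift. So the $S_I$ are independent, with means bounded below and bounded fourth moments. By Borel–Cantelli, $\liminf n^{-1}\sum_IS_I>0$ almost surely. ∎

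## 4. A Markov chain of entire functions

From now on $\varepsilon=1/N$ and $\kappa=2/\beta$, so that $A_n=N/\kappa$. Constants are deterministic. Let $\mathsf I$ be the identity matrix and put
$$\mathsf j=\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\mathsf h=\tfrac12\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad\mathsf k=\tfrac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad O=e^{\theta\mathsf k}.$$
Then $[\mathsf k,\mathsf j]=-\mathsf h$, $[\mathsf k,\mathsf h]=\mathsf j$ and $[\mathsf h,\mathsf j]=-\mathsf k$. With the weights of (F1), define the row vector
$$U_n=(\zeta_n,\zeta_nm_n),\qquad m_n(\theta)=\sum_jd_j\cot\frac{\theta_j-\theta}2.$$

**Lemma 6.** As functions of $\theta$, $\;U_n\overset d=e^{b\theta/\beta}(1,x_0)\,O\,g_1O\cdots g_{n-1}O$.

*Proof.* For $n=1$ this is the addition formula, with $x_0=\cot(\theta_1/2)$.

Now take $n+1$ points. The ratio $(m_{n+1}-i)/(m_{n+1}+i)$ equals $e^{i\theta}$ times the Schur function of the measure, evaluated at $e^{i\theta}$. Right multiplication of a vector $(\zeta,\zeta m)$ by $O$ multiplies $v=(m-i)/(m+i)$ by $e^{i\theta}$. If $g$ corresponds to $\gamma_0$, then $g^{-1}$ acts by $m\mapsto(m-x)/y$, that is, by
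$$v\mapsto\frac{1-\gamma_0}{1-\bar\gamma_0}\cdot\frac{v-\alpha_0}{1-\bar\alpha_0v}.$$
So undoing $gO$ is one step of the Schur algorithm followed by a rotation. Schur parameters equal Verblunsky coefficients, by Geronimus' theorem [S]. Hence the result corresponds to the $n$-point measure with modified coefficients $\gamma_1,\dots,\gamma_n$.

Build $U_n$ from that measure. The ratio of the entries of $U_ngO$ is then $m_{n+1}$. Its first entry vanishes at the $n+1$ poles of $m_{n+1}$ and equals $1$ at $0$. By its degree it is $\zeta_{n+1}$. Now apply (F1). ∎

### Test functionals

Let $\mathcal U$ be the set of pairs $U=(\zeta,\xi)$ of real entire functions of exponential type, without common zeros, such that $\zeta(0)=1$ and $m=\xi/\zeta$ maps the upper half-plane into itself. The zeros of $\zeta$ are real and simple. By Hadamard's theorem, $-\zeta'/\zeta$ also has nonnegative imaginary part on the upper half-plane. Put
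$$\langle U\rangle=2+|m(i)|+|\zeta'(i)/\zeta(i)|.$$
Let $d(z)$ be the distance from $z$ to the zeros of $\zeta$, truncated at $1$. The Herglotz representation gives, for $|z|\le r$,
$$|m^{(l)}(z)|+|(\zeta'/\zeta)^{(l)}(z)|\le C_{r,l}\langle U\rangle d(z)^{-l-1},\qquad\#[-r,r]\le(1+r^2)\langle U\rangle.\tag{7}$$

A group element such as $g$ or $O$ acts on functionals by $gF(U)=F(Ug)$. A real entire matrix function $S$ and a real entire scalar function $v$ define vector fields
$$SF(U)=dF(U)[US],\qquad\mathcal E_vF(U)=dF(U)[vU'].$$
Brackets and conjugates of matrix fields are those of the matrices, and $[S,\mathcal E_v]=vS'$. We write $\mathsf k_v$ for the field of the matrix $v\mathsf k$, and likewise for other matrices. In (5) we now take $X=\mathsf j+\mathsf k$ and $Y=\mathsf h+\mathsf I/2$. Then
$$gX=\partial_xg,\qquad gY=(x\partial_x+y\partial_y)g,\qquad Xg=y\partial_xg,\qquad Yg=y\partial_yg.\tag{8}$$

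Call $F$ *tame* if it has the following two properties.

* It is smooth on a neighbourhood of $\mathcal U$ among pairs of real entire functions, for the supremum norm on some disc.
* For each length $l\ge0$ and each locally bounded family of coefficients, there is a $C$ such that $|\mathcal DF|\le C\langle U\rangle^C$ on $\mathcal U$, for all products $\mathcal D$ of $l$ fields with those coefficients.

A family is *uniformly tame* if the constants can be chosen in common. Tameness is preserved by the fields, by each $g$, and by dilations of the variable.

For a nonempty product $\mathcal D$, the function $\mathcal D\log\zeta(z)$ is a polynomial in $m$, $\zeta'/\zeta$ and their derivatives at $z$. So (7) gives, for bounded $z$,
$$|\mathcal D\log\zeta(z)|+|\mathcal D(\zeta'/\zeta)(z)|\le C(\langle U\rangle/d(z))^C.\tag{9}$$
In particular, the functionals in Theorem 2(iv) are tame.

Smooth linear statistics of the zeros are also tame. For $\varphi\in C_c^\infty(-r,r)$, take the almost analytic extension $\tilde\varphi(x+iy)=\chi_0(y)\sum_{l\le\ell+1}\varphi^{(l)}(x)(iy)^l/l!$, where the cutoff $\chi_0$ equals $1$ near $0$. Then $\Delta\tilde\varphi=O(|y|^\ell)$ and $\sum_\lambda\varphi(\lambda)=\frac1{2\pi}\int\log|\zeta|\,\Delta\tilde\varphi$. The formula also holds near $\mathcal U$, because simple real zeros stay real. Taking $\ell$ large and using (9) gives
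$$\Big|\mathcal D\sum_\lambda\varphi(\lambda)\Big|\le C\|\varphi\|_{C^{\ell+3}}\langle U\rangle^C.\tag{10}$$

**Lemma 7.** Every moment of $\langle U_n(\cdot/N)\rangle$ is bounded as $n\to\infty$.

*Proof.* Put $c_j=\cot\frac{\theta_j-i\varepsilon}2$, $c_0=\cot(-i\varepsilon/2)$ and $G=N^{-1}\sum_{j=1}^nc_j$. Since $1+|c_j|^2=2\coth(\varepsilon)\Im c_j$, we have $|c_j|\le CN$ and $\sum_{j=1}^n(1+|c_j|^2)\le CN^2|G|$.

Integrate by parts in (1) along the field $\sum_j(c_j-c_0)\partial_{\theta_j}$. There is no boundary term, since the $j$th component vanishes at $\theta_j=0$ and $2a+1>0$. Using $(c_j-c_l)\cot\frac{\theta_j-\theta_l}2=-1-c_jc_l$, we get $E[\Psi\mathcal B+\sum_j(c_j-c_0)\partial_j\Psi]=0$ for smooth $\Psi$, where
$$\mathcal B=-\tfrac12\sum_j(1+c_j^2)-\tfrac\beta2\sum_{j<l}(1+c_jc_l)-a\sum_j(1+c_jc_0)+b\sum_j(c_j-c_0).$$
Thus $\mathcal B=-\frac\beta4N^2G^2+O(N^2(1+|G|))$. The choice $\Psi=G^{p-2}\bar G^p$ yields $E|G|^{2p}\le CE(1+|G|)^{2p-1}$. So $G$ has bounded moments. The logarithmic derivative of $\zeta_n(\cdot/N)$ at $i$ is $\varepsilon b/\beta-G/2$.

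Next write $d_j=\Gamma_j/\Gamma$, with i.i.d. Gamma$(\beta/2)$ variables $\Gamma_j$. Their sum $\Gamma$ is independent of $(d_j)$. The Jensen and Marcinkiewicz–Zygmund inequalities give
$$(\beta n/2)^pE|m_n(i\varepsilon)|^p\le E\Big|\sum_j\Gamma_jc_j\Big|^p\le CN^pE(1+|G|)^p.\qquad∎$$

## 5. An exact identity

Let $T_A=\int g\,p_A(g)$. When a field stands to the left of $T_A$, it is applied inside the integral. Put $P=X-b$, $Q=Y-a-\frac12$ and $S\circ S'=\frac12(SS'+S'S)$. Numbers act here by multiplying the functional, and should not be confused with the field $\mathsf I$. Note that $L=P^2+Q^2+\text{const}$. Define
$$K_v=P\circ\mathsf j_v+Q\circ\mathsf h_v-b\mathsf k_v-\tfrac{a+1}2\mathsf I_v,\qquad M_v=P\circ\mathsf h_v-Q\circ\mathsf j_v=\tfrac12[L,\mathsf k_v],$$
$$W_n^\pm=\tfrac\beta2\mathcal E_{\sin}-A_n\mathsf k_{\sin}\pm M_{\sin}-L-K_{\cos-1}.$$

**Proposition 8.** For tame $F$ and all $n\ge1$, we have $E[W_n^-F(U_n)]=0$. For large $n$, also $E[W_n^+F(U_ng_n)]=0$, where $g_n$ is independent of $U_n$.

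*Proof.* **Step 0: integrability.** Fix $n$ and the ratio $b/\beta$. Then $\langle U_n\rangle$ is bounded, so each $\mathcal DF(U_n)$ is bounded. By (1) and the Dirichlet density, $E[W_n^-F(U_n)]$ is real analytic in $(a,\beta)$. For the first claim we may therefore assume that $a$ and $\beta$ are large.

After moving the fields to the right through the product in Lemma 6, each integrand below is bounded by a polynomial in the $|x_l|$ and $y_l^{\pm1}$ times the densities. For large $a,\beta$ the densities decay like high powers. So all integrals converge and all boundary terms vanish.

**Step 1: $OW_{n+1}^-=W_n^+O$.** We have $O\mathcal E_vO^{-1}=\mathcal E_v+\mathsf k_v$ and $A_{n+1}=A_n+\beta/2$. This handles the first two terms of $W$. Next,
$$P^\pm:=O^{\pm1}PO^{\mp1}=P+\mathsf j_{\cos-1}\mp\mathsf h_{\sin},\qquad Q^\pm:=O^{\pm1}QO^{\mp1}=Q+\mathsf h_{\cos-1}\pm\mathsf j_{\sin}.$$
Hence
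$$L+K_{\cos-1}\mp M_{\sin}=P\circ P^\pm+Q\circ Q^\pm+Z,$$
where $Z$ commutes with $O$ and does not depend on the sign. Conjugation by $O$ takes $P\circ P^-+Q\circ Q^-$ to $P^+\circ P+Q^+\circ Q$. This proves Step 1.

**Step 2: $TW_n^+=W_n^-T$, where $T=T_A$ and $A=A_n$.** The fields $\mathcal E_v$ and $\mathsf I_v$ commute with $g$. By Lemma 4 and (8), $L$ commutes with $T$. Drop the subscript $v$ and put $K'=K+\frac{a+1}2\mathsf I$. It remains to show
$$TK'=K'T,\qquad T(A\mathsf k-M)=(A\mathsf k+M)T.$$
The commutation relations give
$$K'=P\mathsf j+(Q+\tfrac12)\mathsf h-b\mathsf k=\mathsf jP+\mathsf h(Q-\tfrac12)-b\mathsf k,$$
$$M=P\mathsf h-(Q+\tfrac12)\mathsf j-\mathsf k=\mathsf hP-\mathsf j(Q-\tfrac12)+\mathsf k.$$
Let $B=A+1$ and
$$\eta_1=\frac{2x}D,\qquad\eta_2=\frac{1-x^2-y^2}D,\qquad\eta_1'=\frac{2xy}D,\qquad\eta_2'=\frac{y^2-x^2-1}D.$$
One integration by parts, using (8), gives
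$$TP=\int(B\eta_1+b\eta_2)\,g\,p_A,\qquad T(Q+\tfrac12)=\int(b\eta_1-B\eta_2)\,g\,p_A,\tag{11}$$
$$PT=\int(B\eta_1'+b\eta_2')\,g\,p_A,\qquad(Q-\tfrac12)T=\int(B\eta_2'-b\eta_1')\,g\,p_A.$$
Introduce the matrices
$$\mathsf u=\eta_1\mathsf j-\eta_2\mathsf h,\quad\mathsf w=\eta_2\mathsf j+\eta_1\mathsf h-\mathsf k,\quad\mathsf u'=\eta_1'\mathsf j+\eta_2'\mathsf h,\quad\mathsf w'=\eta_2'\mathsf j-\eta_1'\mathsf h-\mathsf k.$$
Then
$$TK'=\int g(B\mathsf u+b\mathsf w)p_A,\qquad T(A\mathsf k-M)=\int g(b\mathsf u-B\mathsf w)p_A,$$
$$K'T=\int(B\mathsf u'+b\mathsf w')g\,p_A,\qquad(A\mathsf k+M)T=\int(b\mathsf u'-B\mathsf w')g\,p_A.$$
Step 2 now follows from two matrix identities:
$$g\mathsf u=\mathsf u'g=\frac1{2D}\begin{pmatrix}1+x^2-y^2&x(1+x^2+y^2)\\2xy&y(x^2+y^2-1)\end{pmatrix},\qquad g\mathsf w=\mathsf w'g=\frac yD\begin{pmatrix}x&-1-y\\1+y&x\end{pmatrix}.$$

**Step 3: the initial state.** Let $E_0$ denote expectation at $U=e^{b\theta/\beta}(1,x_0)$. There $L$ acts as $(1+x^2)\partial_x^2-2(ax+b)\partial_x$, and the law of $x_0$ is stationary for this operator. So $E_0L=0$.

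Integration by parts in $x$ gives (11) with $y=0$ and $A=a$. At $y=0$, the first rows of the matrices above say that $U\mathsf u=U/2$ and $U\mathsf w=0$. Hence
$$E_0K_v=0,\qquad E_0(a\mathsf k_v-M_v)=\tfrac b2E_0\mathsf I_v=\tfrac\beta2E_0\mathcal E_v.$$
Thus $E_0W_0^+=0$.

Steps 1–3 and Lemma 6 prove the first claim. For the second, return to arbitrary $a,\beta$. For large $n$, Step 2 is valid on $F$, since $F(Ug)$ and its derivatives grow polynomially in $g$. How large $n$ must be depends only on the exponent of this growth. Apply the first claim to $gF$ and integrate over $g$. ∎

## 6. The expansion for tame functionals

Write $\mathbb E_n^-F=EF(U_n(\cdot/N))$ and $\mathbb E_n^+=\mathbb E_n^-T_{A_n}$. In the variable $z=N\theta$, put
$$H_v=\mathcal E_v-\mathsf k_v,\qquad\mathcal E=\mathcal E_z,\qquad R=\mathsf k_z,\qquad H=\mathcal E-R.$$
The sign $\simeq$ means equality to all orders in $\varepsilon$ on each tame functional, uniformly on uniformly tame families.

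**Lemma 9.** There is a formal series $t(A)=1+L/A+\cdots$, whose coefficients are polynomials in $L$, such that $t(A)t(-A)=1$ and
$$\mathbb E_n^+\simeq\mathbb E_n^-\,t(N/\kappa),\tag{12}$$
$$\mathbb E_{n+1}^-\simeq\mathbb E_n^+(1+\varepsilon)^{-H},\tag{13}$$
$$\mathbb E_n^\pm\mathcal W^\pm(\varepsilon)\simeq0,\qquad\mathcal W^\pm(\varepsilon)=H_{\varepsilon^{-1}\sin\varepsilon z}\pm\kappa M_{\sin\varepsilon z}-\kappa L-\kappa K_{\cos\varepsilon z-1}.\tag{14}$$
All operators here are expanded as power series in $\varepsilon$.

*Proof.* Write $g=e^{(\log y)Y}e^{xX}$ and Taylor expand $F(Ug)$ in $x$ and $\log y$. The density $p_A$ is proportional to a fixed function times $(4y/D)^A$. The function $4y/D$ has a unique nondegenerate maximum, at the identity, and $1+|x|+y+1/y\le CD/y$. Laplace's method therefore gives an expansion of $T_AF$ in powers of $1/A$. Its coefficients are polynomials in $X,Y$ applied to $F$, and its remainders are $O(A^{-\ell}\langle U\rangle^C)$.

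By Lemma 4, the resulting series satisfies $t(A+1)=t(A)(1-L/c_A)$. This recursion has a unique formal solution with constant term $1$. Its coefficients are polynomials in $L$, the first being $L$. Since $c_{-A-1}=c_A$, the series $t(-A)^{-1}$ solves the same recursion, so it equals $t(A)$. With Lemma 7 this proves (12).

The flow of $-H$ at time $-\log\lambda$ is $U(z)\mapsto U(\lambda z)e^{(1-\lambda)z\mathsf k}$. By Lemma 6, for $\lambda=N/(N+1)$ it takes $\mathbb E_n^+$ to $\mathbb E_{n+1}^-$. For $\frac12\le\lambda\le1$ the flow preserves $\mathcal U$. It increases $\langle U\rangle$ by at most a constant factor, by (7) and the bound $|\cosh s-im\sinh s|\ge1$ for $s\ge0$ and $\Im m>0$. Taylor's formula along the flow gives (13).

Finally, (14) is Proposition 8 in the variable $z$. The Taylor remainders of the coefficient functions, divided by the appropriate power of $\varepsilon$, form a locally bounded family. ∎

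**Proposition 10.** There are linear functionals $\mu_i$ such that $\mathbb E_n^\pm\simeq\sum_i(\pm\varepsilon)^i\mu_i$. If a tame $f$ depends only on $\zeta$, then $\mu_if=0$ for odd $i$, and
$$\mu_2f=-\frac1{6\beta}\,\mu_0\Big[\mathcal E^2-\mathcal E+\big(\kappa(a+1)-1\big)\Lambda-b\mathcal E_{z^2}+\tfrac14\mathsf I_z^2-\tfrac a2\mathsf I_{z^2}\Big]f,\tag{15}$$
where $\Lambda=2a\mathcal E-b\mathsf I_z$.

*Proof.* **Existence.** The series $t(N/\kappa)(1+\varepsilon)^{-H}$ starts with $1+\varepsilon(\kappa L-H)$, while $\mathcal W^-(0)=H-\kappa L$. Combine (12) and (13), and add $\varepsilon$ times (14). The first-order term cancels, leaving
$$\mathbb E_{n+1}^--\mathbb E_n^-\simeq\sum_{i\ge2}\varepsilon^i\,\mathbb E_n^-r_i,\tag{16}$$
where the $r_i$ are polynomials in the fields.

Suppose every tame functional has an expansion with error $O(\varepsilon^\ell)$. For $\ell=0$ this is Lemma 7. Then the right side of (16) has an expansion starting at $\varepsilon^2$, with error $O(\varepsilon^{\ell+2})$. So $\mathbb E_n^-F$ converges. Summing from $n$ to $\infty$ by the Euler–Maclaurin formula gives an expansion with error $O(\varepsilon^{\ell+1})$. By induction and (12), $\mathbb E_n^\pm$ have complete expansions $\mu^\pm(N)$, with the same constant term $\mu_0$.

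**Parity.** A formal solution of (16) is determined by its constant term. Indeed, the equation at order $\varepsilon^{i+1}$ expresses $i$ times the $i$th coefficient through the earlier ones.

The formal series $\tilde\mu^\pm(N)=\mu^\mp(-N)$ again satisfy (12)–(14):

* (12) holds because $t(-A)=t(A)^{-1}$.
* (13) holds because the substitution $N\mapsto-N-1$ turns it into $\mu^-(-N)=\mu^+(-N-1)(1+\varepsilon)^H$.
* (14) holds because $\mathcal W^\pm(-\varepsilon)=\mathcal W^\mp(\varepsilon)$.

Hence $\mu^-(N)=\mu^+(-N)$. If $f$ depends only on $\zeta$, then $gf=f$. So $\mathbb E_n^+f=\mathbb E_n^-f$, and the odd coefficients vanish.

**The second coefficient.** For such $f$ we have $X_vf=Y_vf=0$, and so $Lf=K_vf=0$. Since $Ed_j=1/n$, averaging over the weights gives $\mathbb E_n^-\mathsf k_vf=\mathbb E_n^-(\frac Nn\mathcal E_v-\frac b{\beta n}\mathsf I_v)f$. Therefore
$$\mu_0\mathsf k_vf=\mu_0\mathcal E_vf.\tag{17}$$
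This also applies to $\mathcal Ef$ and $\mathsf I_zf$, which depend only on $\zeta$.

On all tame functionals, (14) at order $0$ and (12) at order $1$ give
$$\mu_0H=\kappa\mu_0L=2\mu_1.\tag{18}$$
Apply (14) to $f$, at order $2$ and with the sign $+$. Using (17) and $M_zf=-\frac12LHf$, we find
$$\mu_2Hf=\tfrac\kappa2\mu_1LHf=\tfrac{\kappa^2}4\mu_0L^2Hf.$$
Equation (13) at order $3$ reads
$$2\mu_2f=\mu_2Hf-\tfrac12\mu_1H(H+1)f+\tfrac16\mu_0H(H+1)(H+2)f.$$
By (18) and $\mu_0Hf=0$, this becomes
$$\mu_2f=\tfrac\kappa{24}\,\mu_0\big(3\kappa L^2H+3LH-LH^2\big)f.\tag{19}$$

Now $Rf=-\frac12df[z\xi]$ and $R^2f=\frac14d^2f[z\xi,z\xi]-\frac14df[z^2\zeta]$. The field $X$ differentiates $\xi$ in the direction $\zeta$, and $Y$ differentiates $\xi$ in the direction $\xi$. Hence
$$LHf=-LRf=(2aR-b\mathsf I_z)f,\qquad L^2Hf=-2aLHf,$$
$$LR^2f=\big[(2-4a)R^2+2b(R\mathsf I_z-\mathsf k_{z^2})+\tfrac12\mathsf I_z^2-a\mathsf I_{z^2}\big]f.$$
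By (17), $\mu_0LHf=\mu_0\Lambda f$. By (18), $\mu_0H^2f=\kappa\mu_0\Lambda f$. Since $H^2=\mathcal E^2-2R\mathcal E+R+R^2$, it follows that
$$\mu_0R^2f=\mu_0(\mathcal E^2-\mathcal E+\kappa\Lambda)f.$$
Using the same formula for $H^2$, together with $[\mathsf I_z,\mathcal E]=\mathsf I_z$, we obtain
$$\mu_0LH^2f=\mu_0\big[2(\mathcal E^2-\mathcal E)+\big(1+(2-4a)\kappa\big)\Lambda-2b\mathcal E_{z^2}+\tfrac12\mathsf I_z^2-a\mathsf I_{z^2}\big]f.$$
Substitution in (19) gives (15). ∎

Proposition 10 and the convergence of characteristic polynomials in [LV] prove Theorem 2(iv).

## 7. Measurable test functions

We replace a local $f$ by a tame functional with exactly the same expectation. Enlarge $r$ so that $\phi_s$ is the identity outside $[-r,r]$, and let $s$ range over a compact set.

**Lemma 11.** Suppose $\|f\|_{r,p}\le1$. There are functionals $F_{\varepsilon,s}$ of $\zeta$, defined for $|\varepsilon|\le1/(r+2)$ and even in $\varepsilon$, such that
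$$Ef(\phi_s\Xi_n)=\mathbb E_n^-F_{1/N,s}\qquad\text{for }N\ge r+2.$$
Each derivative of $F_{\varepsilon,s}$ in $(\varepsilon,s)$ is tame, uniformly in $\varepsilon$, $s$ and $f$.

*Proof.* **A partition of unity.** For $j\ge1$ let $t_j=r+1/j$ and $h_j=1/(10j(j+1))$. The shells $\{x:||x|-t_j|<4h_j\}$ are disjoint and lie in $r<|x|<r+2$.

Choose a smooth $\chi\ge0$ supported in $(\frac12,4)$ and equal to $1$ on $[1,3]$. Choose a smooth $\psi$ with values in $[0,1]$, with $\psi(0)=1$ and $\psi=0$ on $[1,\infty)$. With $\lambda$ running over the zeros of $\zeta$, set
$$\pi_j=\mathbf 1\big\{||\lambda|-t_j|>2h_j\text{ for all }\lambda\big\}\prod_\pm\psi\Big(\sum_\lambda\chi\big(\pm(|\lambda|-t_j)/h_j\big)\Big),\qquad w_j=\pi_j\prod_{l<j}(1-\pi_l).$$
The product of the two $\psi$ factors vanishes near every jump of the indicator, so $w_j$ is smooth. By (10), $|\mathcal Dw_j|\le C(j\langle U\rangle)^C$. If the $j$th shell is empty, then $\pi_j=1$. Hence $\sum_jw_j=1$, and by (7) only the indices $j\le C\langle U\rangle$ contribute.

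Finally, $w_j=w_j^{\rm in}w_j^{\rm out}$, where the two factors depend on the zeros inside and outside $[-t_j,t_j]$ respectively. Here $w_j^{\rm in}$ is the inside part of $\pi_j$. It is invariant under $\phi_s$.

**Resampling.** Let $k$ be the number of zeros in $[-t_j,t_j]$. On $[-t_j,t_j]^k$ consider the finite nonzero measure
$$d\sigma=w_j^{\rm in}(x)\prod_{l<l'}|x_l-x_{l'}|^\beta\prod_l|x_l|^{2a}e^{-\pi b\operatorname{sgn}x_l}\,dx.$$
Define $V$ by $V(0)=0$ and
$$V'(x)=\frac1{2\pi i}\oint_{|z|=t_j}\frac{\zeta'(z)}{\zeta(z)}\,\frac\varepsilon2\cot\frac{\varepsilon(z-x)}2\,dz.$$
Put $\operatorname{sn}x=\frac2\varepsilon\sin\frac{\varepsilon x}2$ and $\hat x_l=\phi_s^{-1}(x_l)$, and define
$$\Psi=\beta\sum_{l<l'}\log\frac{\operatorname{sn}(\hat x_l-\hat x_{l'})}{x_l-x_{l'}}+\sum_l\Big[2a\log\frac{\operatorname{sn}\hat x_l}{x_l}+\log(\phi_s^{-1})'(x_l)+\beta V(\hat x_l)\Big],$$
$$G_j=\frac{\int fe^\Psi d\sigma}{\int e^\Psi d\sigma},\qquad F_{\varepsilon,s}=\sum_jw_jG_j.$$
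These expressions are smooth and even in $\varepsilon$.

Take $\zeta=\zeta_n(\cdot/N)$ and $\varepsilon=1/N$. By the residue theorem, $e^{\beta V(x)}$ is proportional to $e^{b\varepsilon x}\prod|\operatorname{sn}(x-\lambda)|^\beta$, where the product runs over the points of $\Xi_n$ outside $[-t_j,t_j]$. So (1) and a change of variables give
$$G_j=\frac{E[w_j^{\rm in}f(\phi_s\Xi_n)\mid\text{outside points}]}{E[w_j^{\rm in}\mid\text{outside points}]}.$$
Thus $E[w_jG_j]=E[w_jf(\phi_s\Xi_n)]$. Summing over $j$ proves the identity.

**Derivatives.** On the support of $w_j$, the number $k$ is locally constant and at most $C\langle U\rangle$. The circle $|z|=t_j$ is at distance at least $2h_j$ from the zeros and from all $\hat x_l$. By (7) and (9), each derivative of $\Psi$ of positive order, in the fields, $\varepsilon$ and $s$, is $O((j\langle U\rangle)^C)$ uniformly in $x$.

Derivatives of $G_j$ are sums of joint cumulants of $f$ and these derivatives, under the probability measure proportional to $e^\Psi d\sigma$. Since $|f|\le(1+k)^p$, they obey a bound of the same form. Summing over $j\le C\langle U\rangle$ finishes the proof. ∎

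**Proof of Theorem 2(i).** Taylor expand $F_{\varepsilon,s}$ in $\varepsilon$; only even powers occur. Apply Proposition 10 to each coefficient and Lemma 7 to the remainder. This gives (2). The same argument applies uniformly to every $s$-derivative, which proves the statement about differentiation.

By induction on $l$, the restriction of $\nu_l$ to a window is a total variation limit of finite signed measures. So it is a finite signed measure. The convergence in law from [LV] identifies $\nu_0$ with the law of $\Xi$. Truncation extends this to unbounded local $f$, because $\|f\mathbf 1_{\#>k}\|_{r,p+1}\le\|f\|_{r,p}/k$.

**Proof of (ii).** First let $f=\exp(-\sum\varphi(\lambda))$ with $0\le\varphi\in C_c^\infty$. This functional is tame, so $\nu_1(f)=\mu_2f$. The fields $\mathsf I_v$ do not move the zeros, and $\mathcal E_v$ moves a zero $\lambda$ with velocity $-v(\lambda)$. Hence $\mathcal E$, $\mathcal E^2-\mathcal E$ and $\mathcal E_{z^2}$ correspond to $\partial_s$, $\partial_s^2$ and $\partial_t$. So (15) becomes (3).

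For $(s,t)$ near $(1,0)$, the maps $\lambda\mapsto\lambda/(s+t\lambda)$ agree near any given window with a family allowed in (i). By the proof of (i), all $(s,t)$-derivatives of the expectation in (3) are bounded by $C\|f\|_{r,p}$. The difference quotients therefore converge in total variation, and both sides of (3) are finite signed measures on each open window. They agree on the Laplace functionals above, so they are equal. Truncation handles unbounded $f$.

**Proof of Corollary 3.** For (a), apply (i) and (ii) to $f=h(\#(0,s_0])$. The expectation in (3) is then $E_0(ss_0/(1-ts_0))$, which gives the formula for $E_1$. For $\delta=0$, the function $\mathcal P$ is a constant multiple of the second derivative of $E(1-\xi)^{\#(0,s]}$; see [FS, Section 2]. Differentiating twice gives (4), which does not depend on the unit of length.

For (b), take $f=\prod_l\#(y_l,x_l]$, where the intervals have disjoint closures that avoid $0$. Move the endpoints $x_l$ by diffeomorphisms and differentiate once in each $x_l$.

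For (c), use (2) to choose $r_n\to\infty$ so slowly that the total variation distance on $[-r_n,r_n]$ is $O(n^{-3/2})$. Couple each $\Xi_n$ maximally with $\Xi$ on that window, conditionally independently given $\Xi$. The claim follows from Borel–Cantelli.

**Proof of Theorem 2(iii).** By (2), the limit is half the total variation norm of $\nu_1$ on $[-r,r]$. This is nondecreasing in $r$. Suppose it vanished for every $r$.

By Corollary 3(a), each function $u_l(s)=P(\#(\Xi\cap(0,s])\ge l)$, $l\ge1$, would satisfy $u_l'=C_ls^{-c}e^{bs}$. The operator $\mathtt{HP}$ has infinitely many positive eigenvalues [LV], so each $u_l$ increases from $0$ to $1$. Thus $u_l$ would not depend on $l$. This contradicts $u_l(s)\to0$ as $l\to\infty$. ∎
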